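\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\kk}{\Bbbk}
\newcommand{\hc}{\mathfrak{hc}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
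\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Cox}{\mathrm{Cox}}
\newcommand{\pD}{{}^pD}
\newcommand{\pH}{{}^pH}

\begin{document}
\title{A Coxeter presentation of the categorical center\\ of the Hecke category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bezrukavnikov, Ionov, Tolmachov and Varshavsky identified the conjugation equivariant derived category of a reductive group with a center of the triangulated Hecke category, assuming that the order of the Weyl group $W$ is invertible in the coefficients. We show that it is enough to give the central structure for each simple reflection separately, and that the only constraints are the Coxeter relations. For coefficients of arbitrary characteristic $\ell$ we find exactly how much parabolic data is needed. The equivariant derived category is glued from the horocycle categories of semisimple rank at most $n$ if and only if $n\ge\min(r,d+2)$. Here $r$ is the semisimple rank of the group, and $d$ is the least rank of a parabolic subgroup of $W$ containing a Sylow $\ell$-subgroup.
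\end{abstract}

\tableofcontents

\section{Introduction}

Fix a connected reductive group $G$ with Weyl group $W$, and a coefficient field $\kk$. Bezrukavnikov, Ionov, Tolmachov and Varshavsky \cite[Theorem 2.2.1]{BITV} proved that, if $|W|$ is invertible in $\kk$, then the constructible derived category $D^b(G/_{\Ad}G)$ is equivalent to a center $\cZ\cH^{(1)}$ of the triangulated Hecke category $\cH^{(1)}$. An object of this center is an endofunctor of $\cH^{(1)}$ that commutes with every object of a second Hecke category $\cH^{(2)}$. We strengthen this theorem in two ways, keeping all statements at the level of triangulated categories.

First, we show that almost all of the central structure is redundant (Theorem \ref{thm:cox}). It is enough to give an object of $\cH^{(1)}$ and, for each simple reflection $s$, a central structure for the rank one part of $\cH^{(2)}$ attached to $s$. Such a structure is a single morphism, and it determines an involution $\sigma_s$. These data come from an equivariant complex on $G$ if and only if the $\sigma_s$ satisfy the Coxeter relations, and the complex is then unique. No condition in rank three or higher appears.

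Second, we treat all characteristics. When $|W|$ vanishes in $\kk$, the theorem of \cite{BITV} fails as stated. It holds again if the Borel subgroup is replaced by a parabolic subgroup whose Weyl group has invertible index in $W$ (Theorem \ref{thm:center}). Let $d$ be the least semisimple rank of such a subgroup. We prove that the horocycle transforms of semisimple rank at most $n$ together give a faithful functor for $n\ge d$, a fully faithful one for $n\ge d+1$, and an equivalence for $n\ge d+2$. All three bounds are sharp (Theorem \ref{thm:glue}). The positive results hold with $G$ replaced by any variety with a two-sided action of $G$.

Character sheaves were described as a center or a trace of a Hecke category in \cite{BFO,BN}, and more recently in \cite{HL,Ete}. For all sheaves on $G$, with coefficients of characteristic zero, there is an $\infty$-categorical Morita equivalence with the Hecke category. It is due to Ben-Zvi, Gunningham and Orem \cite{BGO}, and is reproved for adic sheaves in \cite{GRV}. These results use the whole Hecke category. Tao and Travkin \cite{TT} assemble an affine Hecke category from all its finite type parabolic subcategories, which gives no reduction when $W$ is finite. In fact the reduction to rank two is false for $\infty$-categories (Remark \ref{rem:infty}).

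The closest precedent that we know for Theorem \ref{thm:cox} is a theorem of Lonergan \cite{Lon}. It says that a $W$-equivariant quasi-coherent sheaf on the reflection representation descends to the coarse quotient if it descends for each simple reflection. Our Proposition \ref{prop:ranktwo} is a geometric counterpart of the rank two step in his argument, with a different proof.

Several of our tools are borrowed. The splitting of the Springer sheaf is used in \cite{Gin,MV}, and for parabolic subgroups in \cite{BBM}. The proof of Theorem \ref{thm:center} adapts that of \cite{BITV}. The cancellation in Section \ref{sec:bruhat} is of the kind used by Deligne and Lusztig \cite{DL} to study duality. Our use of permutation modules follows ideas of Yoshida \cite{Yos}, Webb \cite{Webb} and Brou\'e \cite{Bro}.

\subsection{Organization of the paper.}
Section \ref{sec:statements} contains the definitions and the three theorems. In Section \ref{sec:springer} we relate Springer sheaves to permutation modules, prove Theorem \ref{thm:center}, and prove a gluing statement for $W$ itself. Section \ref{sec:bruhat} gives the main geometric estimate. Theorem \ref{thm:glue} is proved in Section \ref{sec:glue}, and Theorem \ref{thm:cox} in Section \ref{sec:cox}.

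\section{Local descriptions of the center}\label{sec:statements}

\subsection{Notation.}
We work in any of the five settings of \cite[\S2.1]{BITV}:
\begin{enumerate}[label=(\Roman*)]
\item algebraically constructible sheaves over $\mathbb C$, with $\kk$ of characteristic $0$;
\item holonomic $D$-modules over $\mathbb C$;
\item as in (I), with $\kk$ of \emph{any} positive characteristic;
\item $\overline{\mathbb Q}_{\ell'}$-sheaves over an algebraically closed field of characteristic $p\ne \ell'$;
\item mixed $\overline{\mathbb Q}_{\ell'}$-sheaves over a finite field of characteristic $p\neq\ell'$, with $G$ split.
\end{enumerate}
Let $\ell\geq0$ be the characteristic of the coefficient field $\kk$. For $\ell=0$, an $\ell$-group means the trivial group. The bounded derived category $D^b$ is idempotent complete in each setting.

Choose a split maximal torus and a Borel subgroup $T\subset B=TU$. Let $S$ be the set of simple reflections, and put $r=|S|$. A subset $I\subset S$ gives a standard parabolic subgroup $P_I=L_IU_I$ and a subgroup $W_I\subset W$. In indices we write $s$ for $\{s\}$.

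Throughout, $X$ is a variety with commuting left and right actions of $G$. The main case is $X=G$. The perverse t-structure always refers to the underlying non-equivariant complex.

We use two standard facts. Left and right $!$-convolution with a perverse sheaf on $G$ are left t-exact on $D^b(X)$, because the action maps are affine \cite[Corollaire 4.1.2]{BBD}. In a triangulated category, all monomorphisms and epimorphisms split.

\subsection{Horocycle categories.}
The group $K_I=\{(p,p')\in P_I\times P_I: p\in U_Ip'\}$ acts on $X$ by $x\mapsto pxp'^{-1}$. Put
\[
\cC_I(X)=D^b(K_I\backslash X).
\]
Then $\cC_S(G)=D^b(G/_{\Ad}G)$, and $\cC_\emptyset(G)=\cH^{(1)}$ is the $\Ad T$-equivariant derived category of $U\backslash G/U$.

We have $K_I=U_I\rtimes P_I$. So $!$-pullback embeds $\cC_I(X)$ in $D^b(X/_{\Ad}P_I)$ as the full subcategory of complexes that are invariant under left translation by $U_I$. The category $D^b(G/_{\Ad}P_I)$ acts on $D^b(X/_{\Ad}P_I)$ by $!$-convolution $\star$. Let $e_I=\omega_{U_I}$ be the dualizing complex of $U_I$, extended by zero to $G$. Write $e=e_\emptyset$ and $\delta=e_S$. The functor $e_I\star-$ is left adjoint to the embedding above. The category $\cC_I(G)$ is monoidal with unit $e_I$, and it acts on $\cC_I(X)$.

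For $I\subset J$ the map $\pi\colon X/_{\Ad}P_I\to X/_{\Ad}P_J$ is proper. It gives an adjoint pair
\[
\hc_I^J=e_I\star\pi^*\colon\ \cC_J(X)\rightleftarrows\cC_I(X)\ \colon\chi_I^J=\pi_* .
\]
These functors are transitive, and $\hc_I^J$ is monoidal when $X=G$. The projection formula gives isomorphisms, compatible with transitivity,
\begin{equation}\label{eq:proj}
\chi_I^J(E\star\hc_I^JA)\simeq\chi_I^J(E)\star A,\qquad E\in\cC_I(G),\ A\in\cC_J(X).
\end{equation}
For $E=e_I$ they identify the unit of the adjunction at $A$ with $\eta_I^J\star A$, where $\eta_I^J\colon e_J\to\chi_I^J(e_I)$ is the unit at $e_J$.

On $\hc$, $\chi$ and $\eta$ we omit a lower index $\emptyset$ and an upper index $S$. Thus $\hc$ and $\chi$ are the functors of \cite[\S3.2]{BITV}. The object $\Sigma_I=\chi^I(e)$ is the Springer sheaf of $L_I$. We normalize the action of $W_I$ on it so that $\eta^I$ is invariant; see \S\ref{ss:springer}.

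\subsection{Partial centers.}
Let $\cY_J=(G\times G)/K_J$ be the horocycle space of $P_J$, so that $\cC_I(\cY_J)=D^b(K_I\backslash G^2/K_J)$. Convolution on $G^2$ gives an associative operation
\[
*\colon\cC_I(\cY_J)\times\cC_J(X)\to\cC_I(X),
\]
with units $\one_J\in\cC_J(\cY_J)$. For $I\subset J$, let
\[
\cH^{(2)}_{I,J}\subset\cC_I(\cY_I),\qquad \cH^{(1)}_{I,J}\subset\cC_I(\cY_J)
\]
be the full subcategories of complexes supported on $P_J\times P_J$. The first is monoidal, and it acts on the second and on $\cC_I(X)$. We consider the category of module functors
\[
\cZ_{I,J}(X)=\operatorname{Fun}_{\cH^{(2)}_{I,J}}\bigl(\cH^{(1)}_{I,J},\cC_I(X)\bigr)
\]
and the functor $\tilde a\colon\cC_J(X)\to\cZ_{I,J}(X)$, $F\mapsto(-*F)$. Let $\varepsilon$ be evaluation at $h=\hc_I^J(\one_J)$. Then $\varepsilon\tilde a\simeq\hc_I^J$.

For $I=\emptyset$ the two Hecke categories are the categories $\cH^{(2)}$ and $\cH^{(1)}$ of \cite[\S2.2]{BITV} for the group $L_J$. In particular $\cZ_{\emptyset,S}(G)=\cZ\cH^{(1)}$.

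\begin{theorem}\label{thm:center}
If $[W_J:W_I]$ is invertible in $\kk$, then $\tilde a\colon\cC_J(X)\to\cZ_{I,J}(X)$ is an equivalence.
\end{theorem}

The case $I=\emptyset$, $J=S$, $X=G$ is the theorem of \cite{BITV}.

\subsection{Main results.}
Suppose first that $|W|$ is invertible in $\kk$. An \emph{$s$-central structure} on $A\in\cC_\emptyset(X)$ is an object $\mathsf F\in\cZ_{\emptyset,s}(X)$ with an isomorphism $\varepsilon(\mathsf F)\simeq A$. By Theorem \ref{thm:center}, this is the same as an object $A_s\in\cC_s(X)$ with an isomorphism $\hc^sA_s\simeq A$. By Lemma \ref{lem:springer}(c) and \cite[Proposition 3.1.4]{BITV}, it is also the same as a coaction $A\to\hc^s\chi^sA$.

An $s$-central structure identifies $\chi^sA$ with $\Sigma_s\star A_s$. The Springer action therefore gives an involution $\sigma_s$ of $\chi^sA$, and hence of $\chi^JA=\chi_s^J\chi^sA$ for every $J\ni s$.

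\begin{definition}
An object of $\cZ_{\Cox}(X)$ is an object $A\in\cC_\emptyset(X)$ with an $s$-central structure for each $s\in S$, such that
\[
(\sigma_s\sigma_t)^{m_{st}}=\id\quad\text{on }\chi^{\{s,t\}}A\qquad\text{for all }s\ne t.
\]
Here $m_{st}$ is the order of $st$. Morphisms are the morphisms of $\cC_\emptyset(X)$ that are compatible with each $s$-central structure.
\end{definition}

\begin{theorem}\label{thm:cox}
If $|W|$ is invertible in $\kk$, then $\hc$ lifts to an equivalence $\cC_S(X)\simeq\cZ_{\Cox}(X)$, with inverse $A\mapsto(\chi A)^W$. In particular
\[
D^b(G/_{\Ad}G)\simeq\cZ\cH^{(1)}\simeq\cZ_{\Cox}(G).
\]
\end{theorem}

Now let $\ell$ be arbitrary. Let $\cF_n$ be the poset of subsets $I\subset S$ with $|I|\le n$, and let $\cZ_n(X)$ be the $2$-limit of the ordinary categories $\cC_I(X)$ over $\cF_n$. Its objects are collections $A=(A_I)_{I\in\cF_n}$ with isomorphisms $\hc_I^JA_J\simeq A_I$ for $I\subset J$, transitive for $I\subset J\subset J'$. We have a functor
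\[
\Phi_n\colon\cC_S(X)\to\cZ_n(X),\qquad F\mapsto(\hc_IF)_I .
\]
It is monoidal for $X=G$, and it is trivially an equivalence for $n\ge r$. Put
\[
d=\min\{|I|: [W:W_I]\text{ is invertible in }\kk\}.
\]

\begin{theorem}\label{thm:glue}
\begin{enumerate}
\item The functor $\Phi_n$ is faithful if $n\ge d$, fully faithful if $n\ge d+1$, and an equivalence if $n\ge d+2$.
\item If $X=G$ and $n<r$, then each of these three conditions is also necessary.
\end{enumerate}
\end{theorem}

\begin{remark}
We have $d=0$ exactly when $|W|$ is invertible. Part (b) with $n=1$ then shows that the Coxeter relations cannot be omitted when $r\ge2$.

If $|W|$ vanishes in $\kk$, part (b) with $n=0$ shows that $\hc$ is not faithful. The proof in \cite[\S4.2]{BITV} that $\varepsilon$ is faithful works for any $\kk$. So the functor $\tilde a$ of \cite{BITV} is not faithful in this case.

For $G=GL_N$ and $\ell>0$, the number $N-d$ is the sum of the digits of $N$ in base $\ell$. When $d\ge r-1$, part (a) gives no description of $D^b(G/_{\Ad}G)$ by proper parabolic subgroups, and part (b) says that $\Phi_n$ cannot give one.
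\end{remark}

\begin{remark}
One might hope to use the ordinary Drinfeld center of $\cH^{(1)}$ instead. This fails already in setting (I), whenever $G$ is not a torus. All maps in the diagram that defines convolution on $\cH^{(1)}$ are maps over $BT$. So every class in $H^2(BT)$ gives a morphism $e\to e[2]$ in the Drinfeld center. Only the $W$-invariant classes come from $\Hom(\delta,\delta[2])=H^2(BG)$.
\end{remark}

\section{Springer sheaves and permutation modules}\label{sec:springer}

\subsection{The Springer functor.}\label{ss:springer}
Let $\cP_I$ be the category of equivariant perverse sheaves on the unipotent variety of $L_I$. We embed it in $\cC_I(G)$ by $!$-pullback along $P_I\to L_I$. The skyscraper sheaf at the identity becomes $e_I$, and $\chi_I^J$ restricts to parabolic induction $\cP_I\to\cP_J$. We use the following known results.
\begin{itemize}
\item Parabolic induction $\cP_I\to\cP_J$ is exact \cite[\S2.1]{AHJR2}, \cite[Theorem 5.4]{BYD}.
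\item The action of $W_I$ obtained by restriction from the Grothendieck--Springer sheaf gives an isomorphism $\kk[W_I]\simeq\End(\Sigma_I)$. See \cite{BM}, and for setting (III) see \cite[Theorem 1.1]{AHJR1} and the corollary stated after it.
\end{itemize}
The isomorphism $\chi_I^J\Sigma_I\simeq\Sigma_J$ is $W_I$-equivariant. Indeed, it is the restriction of an isomorphism of Grothendieck--Springer sheaves, whose equivariance can be checked on the regular semisimple locus.

By adjunction, $\Hom(e_I,\Sigma_I)=\End(e)$ is the line spanned by $\eta^I$. So $W_I$ acts on it by a character. These characters are compatible under restriction, since $\eta^J=\chi_I^J(\eta^I)\circ\eta_I^J$. We twist the actions to make them trivial.

The object $e_I$ is simple and $\Sigma_I$ is self-dual. Hence $\eta^I$ is injective, and there is a surjection $\Sigma_I\to e_I$. Their composite is a nonzero element of $\kk[W_I]$ fixed by left multiplication, so it is a multiple of $\sum_w w$. Therefore
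\begin{equation}\label{eq:norm}
\text{the image of }\textstyle\sum_{w\in W_I}w\text{ on }\Sigma_I\text{ is }e_I .
\end{equation}

Let $\Perm_I$ be the category of direct summands of finitely generated permutation $\kk[W_I]$-modules. For $V\in\Perm_I$ put
\[
\Sigma_I(V)=\operatorname{im}\Bigl(\sum_{w\in W_I}w\otimes w\colon V\otimes\Sigma_I\to V\otimes\Sigma_I\Bigr)\in\cP_I .
\]
This is a $\kk$-linear functor, and $\Sigma_I(\kk)=e_I$ by \eqref{eq:norm}. Write $\Ind_I^J$ for induction from $W_I$ to $W_J$, and $\Ind_I=\Ind_I^S$.

\begin{lemma}\label{lem:springer}
\begin{enumerate}
\item There are natural isomorphisms $\Sigma_J(\Ind_I^JV)\simeq\chi_I^J\Sigma_I(V)$, compatible with transitivity. They identify $\Sigma_J(\kk\to\Ind_I^J\kk)$ with $\eta_I^J$.
\item The functor $\Sigma_S(-)$ is fully faithful.
\item If $[W_J:W_I]$ is invertible, then the unit $\id\to\chi_I^J\hc_I^J$ is naturally split.
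\item The functor $\hc^I$ is conservative, for every $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By exactness, $\chi_I^J\Sigma_I(V)$ is the image of the norm of $W_I$ on $V\otimes\Sigma_J$. The projection $\Ind_I^JV\to V$ induces an isomorphism
\[
(\Ind_I^JV\otimes\Sigma_J)^{W_J}\simeq(V\otimes\Sigma_J)^{W_I},
\]
which takes the image of one norm onto the image of the other. These projections are transitive. For $V=\kk$, both maps $e_J\to\chi_I^J(e_I)$ are the inclusion of one subobject of $\Sigma_J$ in another.

(b) The functor is faithful on free modules, since $\End(\Sigma_S)=\kk[W]$. Every permutation module is both a quotient and a submodule of a free one, so the functor is faithful.

For a subgroup $H\subset W$, the argument in (a) shows that $\Sigma_S(\kk[W/H])$ is the image of $\sum_{w\in H}w$ on $\Sigma_S$. Hence $\Hom(\Sigma_S(\kk[W/H]),\Sigma_S(\kk[W/H']))$ embeds in the space of elements of $\kk[W]$ that are left $H'$-invariant and right $H$-invariant. This space has dimension $|H'\backslash W/H|$, as does $\Hom_W(\kk[W/H],\kk[W/H'])$. So the functor is full.

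(c) The map $\kk\to\Ind_I^J\kk$ splits. Apply (a) and \eqref{eq:proj}.

(d) Put $C=\Sigma_I/e_I\in\cP_I$. If $\hc^IA=0$, then $\Sigma_I\star A=0$ by \eqref{eq:proj}, so $A\simeq C\star A[-1]$. On $U_I$-invariant complexes, $C\star-$ is convolution with a perverse sheaf on $L_I\subset G$, so it is left t-exact. Thus $A\in\pD^{\ge m}$ implies $A\in\pD^{\ge m+1}$. As $A$ is bounded, $A=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:center}.}
Put $g=\chi_I^J(\one_I)\in\cC_J(\cY_I)$. By base change, $h*-\simeq\hc_I^J$ and $g*-\simeq\chi_I^J$. Lemma \ref{lem:springer}(c), applied to the variety $\cY_J$, gives morphisms
\[
\one_J\xrightarrow{\ i\ }g*h\xrightarrow{\ p\ }\one_J,\qquad pi=\id .
\]
Both $g$ and $h$ are supported on $P_J\times P_J$. In particular $M*g\in\cH^{(2)}_{I,J}$ for every $M\in\cH^{(1)}_{I,J}$.

Given a morphism $\tau\colon\tilde a(F)\to\tilde a(F')$, define
\[
b(\tau)=(p*F')\circ(g*\tau_h)\circ(i*F)\colon F\to F'.
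\]
Clearly $b(\tilde a(\phi))=\phi$. Since $\tau$ is a morphism of module functors, $M*g*\tau_h=\tau_{M*g*h}$. Naturality of $\tau$ with respect to $M*i$ then gives $M*b(\tau)=\tau_M$. So $\tilde a$ is fully faithful.

For $\mathsf F\in\cZ_{I,J}(X)$, the module structure gives an isomorphism of module functors
\[
\mathsf F(-*g*h)\simeq\tilde a(g*\mathsf F(h)).
\]
The maps $i$ and $p$ make $\mathsf F$ a retract of the left side. Since $\cC_J(X)$ is idempotent complete, $\tilde a$ is essentially surjective. \qed

\subsection{Gluing functors on permutation modules.}
Let $\Delta_n$ be the set of cosets $wW_I$ with $|I|\le n$, ordered by inclusion. The group $W$ acts on it. Let $\mathfrak a$ be the real reflection representation, of dimension $r$. For a subgroup $Q\subset W$, let $c(Q)$ be the codimension of $\mathfrak a^Q$.

\begin{lemma}\label{lem:fixed}
The poset $\Delta_n^Q$ is the poset of nonempty faces of dimension at most $n-c(Q)$ of a convex polytope of dimension $r-c(Q)$. If $Q$ is an $\ell$-group then $c(Q)\le d$, with equality if $Q$ is a Sylow subgroup.
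\end{lemma}

\begin{proof}
The cosets $wW_I$ correspond, with the order reversed, to the cones of the reflection arrangement. The cone of $wW_I$ has codimension $|I|$. Its stabilizer $wW_Iw^{-1}$ is also the stabilizer of each of its points. So $\mathfrak a^Q$ is the union of the cones fixed by $Q$. These are the cones of the induced arrangement in $\mathfrak a^Q$, which form the normal fan of a zonotope.

It also follows that $c(Q)$ is the least rank of a parabolic subgroup containing $Q$. A subgroup has invertible index if and only if it contains a Sylow $\ell$-subgroup. This gives the last claim.
\end{proof}

Let $\mathcal D$ be an idempotent complete $\kk$-linear category, and let $\cM_I$ be the category of $\kk$-linear functors $\Perm_I\to\mathcal D$. Composition with $\Ind_I^J$ gives functors $\cM_J\to\cM_I$.

\begin{proposition}\label{prop:mackey}
The functor from $\cM_S$ to the $2$-limit of the $\cM_I$ over $\cF_n$ is faithful if $n\ge d$, fully faithful if $n\ge d+1$, and an equivalence if $n\ge d+2$.
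\end{proposition}

\begin{proof}
Call a finite $W_I$-set \emph{small} if its stabilizers are $\ell$-groups. Every object of $\Perm_I$ is a summand of $\kk[Y]$ for some small $Y$, so it is enough to consider such modules. An equivariant map $\phi\colon Y'\to Y$ gives linear maps $\phi_*$ and $\phi^*$ between $\kk[Y']$ and $\kk[Y]$. Every equivariant linear map is a linear combination of composites of these.

For a small $W$-set $Y$, let $\Pi(Y)$ be the poset of equivariant maps $Y\to\Delta_n$. It is a product of posets $\Delta_n^Q$ with $Q$ an $\ell$-group. By Lemma \ref{lem:fixed} it is nonempty if $n\ge d$, connected if $n\ge d+1$, and simply connected if $n\ge d+2$.

Let $(N^I)$ be an object of the limit. For $f\in\Pi(Y)$, let $Y_I$ be the fiber of $f$ over the coset $W_I$. Then $Y=\coprod_IW\times^{W_I}Y_I$, and we put
\[
N(Y,f)=\bigoplus_{I\in\cF_n}N^I(\kk[Y_I]).
\]
Suppose that $f\le f'$, and denote the fibers of $f'$ by $Y^+_J$. Then
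\[
Y_I=\coprod_{J\supset I}(Y_I\cap Y^+_J),\qquad Y^+_J=\coprod_{I\subset J}W_J\times^{W_I}(Y_I\cap Y^+_J).
\]
So the structure of $(N^I)$ gives isomorphisms $N(Y,f)\simeq N(Y,f')$, which are transitive. A map $\phi\colon Y'\to Y$ gives morphisms $\phi_*$ and $\phi^*$ between $N(Y',f\phi)$ and $N(Y,f)$. They commute with these isomorphisms.

If $(N^I)$ comes from $N\in\cM_S$, then every $N(Y,f)$ is identified with $N(\kk[Y])$. A morphism between the systems coming from $N$ and $N'$ gives, for each $f$, a map $N(\kk[Y])\to N'(\kk[Y])$. This map depends only on the connected component of $f$, and it is compatible with $\phi_*$ and $\phi^*$. The first two claims follow.

Now let $n\ge d+2$, and let $(N^I)$ be arbitrary. Since $\Pi(Y)$ is simply connected, all the $N(Y,f)$ are canonically identified with one object $N(Y)$. Since it is connected, $\phi_*$ and $\phi^*$ are well defined on these objects. They are functorial and additive, and they satisfy base change for Cartesian squares. Moreover, $\phi_*\phi^*$ acts on the summand of $N(Y)$ given by an orbit as the cardinality of the fibers of $\phi$ over that orbit. To check any of these relations, choose $f$ on the final vertex of the diagram concerned and pull it back. The relation then holds because it holds for each $N^I$.

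A span $Y\xleftarrow{\phi}Z\xrightarrow{\psi}Y'$ of small sets gives a morphism $\psi_*\phi^*\colon N(Y)\to N(Y')$. Factor the span through $\zeta\colon Z\to Y\times Y'$, and apply the formula for $\zeta_*\zeta^*$. This shows that the morphism depends only on the linear map $\kk[Y]\to\kk[Y']$ defined by the span, and depends on it linearly. By base change this assignment respects composition, so we obtain $N\in\cM_S$.

Finally, for $Y=W\times^{W_I}Y_I$ the tautological map $f_I\colon Y\to W/W_I$ gives $N\circ\Ind_I\simeq N^I$. These isomorphisms are compatible for $I\subset J$, because $f_I\le f_J$.
\end{proof}

\section{The Bruhat filtration}\label{sec:bruhat}

\subsection{Graded pieces.}\label{ss:graded}
We now use the standard stable $\infty$-categorical enhancements of our categories as a tool. The functors $\pi_*$ make $I\mapsto D^b(X/_{\Ad}P_I)$ a diagram of $\infty$-categories, and they preserve the full subcategories $\cC_I(X)$. Passing to left adjoints, we get the diagram formed by the functors $\hc_I^J$.

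Let $\Gamma$ be either the $2$-skeleton of the nerve of $\cF_n$, or the graph $\{s\}\supset\emptyset\subset\{t\}$. Let $\cL_\Gamma$ be the limit of our diagram over $\Gamma$. It is a stable $\infty$-category. An object $A\in\cL_\Gamma$ consists of objects $A_I$, maps $\pi^*A_J\to A_I$ inducing isomorphisms $\hc_I^JA_J\simeq A_I$, and a homotopy for each triangle of $\Gamma$. There are no higher simplices. So, for the first choice of $\Gamma$, \emph{every object of $\cZ_n(X)$ lifts to $\cL_\Gamma$}.

Let $\Omega\subset W$ be a lower set for the Bruhat order. It defines closed subvarieties $Z_I(\Omega)=\bigcup_{w\in\Omega}BwP_I/P_I$ of $G/P_I$. Consider the maps
\[
X/_{\Ad}B\xleftarrow{\ \pr\ }(X\times Z_I(\Omega))/B\xrightarrow{\ \gamma_I\ }X/_{\Ad}P_I,\qquad \gamma_I(x,gP_I)=g^{-1}xg .
\]
For $A\in\cL_\Gamma$ put
\[
M_I(\Omega)=e\star\pr_*\gamma_I^*A_I\in\cC_\emptyset(X).
\]
The middle stacks form a diagram that is covariant in $I$ and $\Omega$. Hence the $M_I(\Omega)$ form a coherent diagram that is contravariant in $I\in\Gamma$ and in $\Omega$. By base change,
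\[
M_I(W_J)\simeq\hc^J\chi_I^JA_I\quad(I\subset J),\qquad M_I(\{1\})\simeq A_\emptyset .
\]
Under these isomorphisms, the maps in the variable $I$ are induced by the units of the adjunctions, and $M_\emptyset(W_J)\to M_\emptyset(\{1\})$ is the counit.

Let $w$ be a maximal element of $\Omega$, and let $E_I^w$ be the fiber of $M_I(\Omega)\to M_I(\Omega\setminus\{w\})$. Put $D(w)=\{s\in S: ws<w\}$.

\begin{proposition}\label{prop:graded}
\begin{enumerate}
\item If $I\cap D(w)\ne\emptyset$, then $E_I^w=0$.
\item If $I\cap D(w)=\emptyset$, then $E_I^w\to E_\emptyset^w$ is an isomorphism.
\item If $A_\emptyset\in\pD^{\ge m}$, then $E_\emptyset^w\in\pD^{\ge m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), $w$ is not minimal in $wW_I$, so $Z_I(\Omega)=Z_I(\Omega\setminus\{w\})$.

In case (b), $w$ is minimal in $wW_I$, and it is the only element of this coset in $\Omega$. Let $\dot w$ represent $w$, and put $U_w=U\cap\dot wU^-\dot w^{-1}$, where $U^-$ is opposite to $U$. The complement of $Z_I(\Omega\setminus\{w\})$ in $Z_I(\Omega)$ is the cell $U_w\dot wP_I/P_I\simeq U_w$. Its preimage in $Z_\emptyset(\Omega)$ is the cell $U_w\dot wB/B\simeq U_w$.

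We may now forget equivariance. Write ${}^{\dot w}(-)$ for conjugation by $\dot w$. Then $E_I^w$ is the $!$-pushforward of $\omega_U\boxtimes\kk_{U_w}\boxtimes{}^{\dot w}A_I$ along $(u',u,y)\mapsto u'uyu^{-1}$. Taking $u'u$ as a new variable, we obtain
\begin{equation}\label{eq:piece}
E_I^w\simeq e\star{}^{\dot w}A_I\star\kk_{U_w}.
\end{equation}
The map $E_I^w\to E_\emptyset^w$ is induced by $A_I\to A_\emptyset\simeq\omega_{U\cap L_I}\star A_I$. Since $I\cap D(w)=\emptyset$, the group ${}^{\dot w}(U\cap L_I)$ is contained in $U$. So this map becomes an isomorphism after applying $e\star{}^{\dot w}(-)$. This proves (b).

For (c), note that $U=U_w\cdot(U\cap{}^{\dot w}U)$ and that ${}^{\dot w}A_\emptyset$ is invariant under ${}^{\dot w}U$. So \eqref{eq:piece} becomes
\[
E_\emptyset^w\simeq\omega_{U_w}\star{}^{\dot w}A_\emptyset\star\kk_{U_w}.
\]
Up to a Tate twist, this is the convolution of ${}^{\dot w}A_\emptyset$ on both sides with the perverse sheaf $\kk_{U_w}[\dim U_w]$. That operation is left t-exact.
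\end{proof}

\subsection{An estimate for the counit.}
Let $\Gamma$ be the $2$-skeleton of the nerve of $\cF_n$. The natural functor $\Phi\colon\cC_S(X)\to\cL_\Gamma$ has a right adjoint, given by the finite limit $\Psi(A)=\lim_\Gamma\chi_IA_I$.

\begin{corollary}\label{cor:estimate}
Let $n\ge2$, and let $A\in\cL_\Gamma$ satisfy $A_\emptyset\in\pD^{\ge m}$. Then $\hc\,\chi_IA_I\in\pD^{\ge m}$ for all $I\in\cF_n$. The cone $A'$ of the counit $\Phi\Psi A\to A$ satisfies $A'_\emptyset\in\pD^{\ge m+1}$.
\end{corollary}

\begin{proof}
Remove maximal elements from $W$ one at a time. This filters the diagram $M_I(W)=\hc\,\chi_IA_I$ by the diagrams $E^w_I$. The first claim now follows from Proposition \ref{prop:graded}.

The component of the counit at $\emptyset$ is the composite
\begin{equation}\label{eq:counit}
\lim_\Gamma M_I(W)\longrightarrow\lim_\Gamma M_I(\{1\})\longrightarrow M_\emptyset(\{1\}).
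\end{equation}
We must show that its fiber lies in $\pD^{\ge m+2}$.

The fiber of the first map is an iterated extension of the objects $\lim_\Gamma E^w$ with $w\ne1$. The skeletal filtration of $\Gamma$ gives a spectral sequence
\[
H^i(\Gamma,\pH^jE^w)\Longrightarrow\pH^{i+j}\bigl(\lim_\Gamma E^w\bigr),
\]
whose terms vanish for $j<m$. Put $\mathcal U_w=\{I\in\cF_n: I\cap D(w)\neq\emptyset\}$. By Proposition \ref{prop:graded}(a),(b), for $i\le1$ the term on the left is the cohomology of a pair of nerves with constant coefficients,
\[
H^i\bigl(\cF_n,\mathcal U_w;\pH^jE_\emptyset^w\bigr).
\]
The poset $\cF_n$ is contractible, since it has a least element. The poset $\mathcal U_w$ is nonempty because $w\ne1$. It is connected: each of its elements contains some $s\in D(w)$, and $\{s,t\}\in\mathcal U_w$ for all $s,t\in D(w)$. So the terms with $i\le1$ vanish, and $\lim_\Gamma E^w\in\pD^{\ge m+2}$.

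The same argument applies to the fiber of the second map in \eqref{eq:counit}, with the single vertex $\emptyset$ in place of $\mathcal U_w$.
\end{proof}

\section{Proof of Theorem \ref{thm:glue}}\label{sec:glue}

\subsection{Morphisms.}\label{ss:morphisms}
For $F,F'\in\cC_S(X)$ consider the functor
\[
N(V)=\Hom(F,\Sigma_S(V)\star F'),\qquad V\in\Perm_S .
\]
By \eqref{eq:proj} and Lemma \ref{lem:springer}(a), we have $\Hom(\hc_IF,\hc_IF')=N(\Ind_I\kk)$. The functor $\hc_I^J$ corresponds to the natural map $\Ind_J\kk\to\Ind_I\kk$. So on morphisms $\Phi_n$ is the map
\begin{equation}\label{eq:hom}
N(\kk)\to\lim_{I\in\cF_n}N(\Ind_I\kk).
\end{equation}
Let $N_0=\Hom_W(\kk,-)$, so that $N_0\circ\Ind_I=\Hom_{W_I}(\kk,-)$. By the Yoneda lemma, \eqref{eq:hom} is the effect of the functor of Proposition \ref{prop:mackey} on morphisms $N_0\to N$. Hence it is injective for $n\ge d$ and bijective for $n\ge d+1$.

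\subsection{Objects.}
Let $n\ge d+2$. We first construct a candidate for the inverse of $\Phi_n$. For $A\in\cZ_n(X)$ and $V\in\Perm_I$ put
\[
N_A^I(V)=\chi_I\bigl(\Sigma_I(V)\star A_I\bigr)\in\cC_S(X).
\]
For $I\subset J$, Lemma \ref{lem:springer}(a) and \eqref{eq:proj} give transitive isomorphisms
\[
N_A^J(\Ind_I^JV)\simeq\chi_J\bigl(\chi_I^J\Sigma_I(V)\star A_J\bigr)\simeq\chi_I\bigl(\Sigma_I(V)\star\hc_I^JA_J\bigr)\simeq N_A^I(V).
\]
By Proposition \ref{prop:mackey}, these functors come from a functor $N_A\colon\Perm_S\to\cC_S(X)$. It depends functorially on $A$, compatibly with shifts. Define
\[
\Theta(A)=N_A(\kk).
\]

The maps $\kk\to\Ind_I\kk$ induce maps $\Theta(A)\to N_A^I(\kk)=\chi_IA_I$. By Lemma \ref{lem:springer}(a), they are compatible with the maps $\chi_JA_J\to\chi_IA_I$. By adjunction they give a natural morphism
\[
\theta_A\colon\Phi_n\Theta(A)\to A\quad\text{in }\cZ_n(X).
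\]
We record two properties.
\begin{enumerate}[label=(\roman*)]
\item If $A=\Phi_nF$, then $N_A(V)=\Sigma_S(V)\star F$. So $\Theta(A)=F$, and $\theta_A$ is an isomorphism.
\item Choose $J$ with $|J|=d$ and $[W:W_J]$ invertible. Since $\kk$ is a summand of $\Ind_J\kk$, the functor $\Theta$ is a direct summand of the functor $A\mapsto\chi_JA_J$.
\end{enumerate}

To finish the proof of part (a), we show that $\theta_A$ is always an isomorphism. Let $\Gamma$ be the $2$-skeleton of the nerve of $\cF_n$. On the homotopy category of $\cL_\Gamma$, the morphism $\theta$ gives a natural transformation
\[
\theta^0\colon\pH^0(\hc\,\Theta(A))\to\pH^0(A_\emptyset).
\]
The target is a cohomological functor of $A$. By (ii), the source is a direct summand of a cohomological functor, so it is cohomological too.

We prove, by descending induction on $m$, that $\theta^0$ is an isomorphism whenever $A_\emptyset\in\pD^{\ge m}$. For $m\ge1$ both sides vanish, by (ii) and Corollary \ref{cor:estimate}. For the induction step consider the sequence
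\[
A'[-1]\to\Phi\Psi A\to A\to A'\to\Phi\Psi A[1].
\]
The map $\theta^0$ is an isomorphism at the second and fifth terms by (i). It is an isomorphism at the first and fourth terms by Corollary \ref{cor:estimate} and the induction hypothesis. The five lemma completes the step.

Every object of $\cZ_n(X)$ lifts to $\cL_\Gamma$. Applying what we proved to all shifts of a lift, we see that the component $(\theta_A)_\emptyset$ is an isomorphism. By Lemma \ref{lem:springer}(d), so are all the components $(\theta_A)_I$. \qed

\subsection{Sharpness.}
Let $X=G$ and $n<r$. Let $C^\bullet$ be the augmented simplicial cochain complex of the nerve of $\Delta_n$:
\[
C^{-1}=\kk,\qquad C^i=\bigoplus_{I_0\subsetneq\dots\subsetneq I_i\text{ in }\cF_n}\Ind_{I_0}\kk .
\]
By \S\ref{ss:morphisms}, for $F\in\cC_S(G)$ the complex $\Hom(F,\Sigma_S(C^\bullet))$ is the augmented cochain complex of the diagram $I\mapsto\Hom(\hc_IF,\hc_I\delta)$.

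Suppose that $\Phi_n$ is faithful, fully faithful, or an equivalence, and put $j=-1$, $0$, or $1$ respectively. We claim that this complex is exact in degrees $\le j$ for every $F$. In degrees $-1$ and $0$ this is clear.

For degree $1$, let $(c_{IJ})$ be a cocycle. Put $A_I=\hc_I\delta\oplus\hc_IF$, and twist the obvious gluing isomorphisms by the unipotent matrices with off-diagonal entries $c_{IJ}$. This defines an object $A\in\cZ_n(G)$. The projection $A\to\Phi_nF$ is an epimorphism, since each of its components is. If $\Phi_n$ is an equivalence, then epimorphisms in $\cZ_n(G)$ split. A splitting exhibits $(c_{IJ})$ as a coboundary, which proves the claim.

Exactness in degree $-1$ says that $\delta\to\Sigma_S(C^0)$ is a monomorphism in $\cC_S(G)$, so it splits. Exactness in degree $0$ says that a complement maps to $\Sigma_S(C^1)$ by a monomorphism, which again splits, and so on. Thus $\Sigma_S(C^\bullet)$ has a contracting homotopy in degrees $\le j$. By Lemma \ref{lem:springer}(b), so does the complex of $W$-modules $C^\bullet$.

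Let $Q$ be a Sylow $\ell$-subgroup. Restricting matrices to $Q$-fixed points defines a linear functor $\kk[Y]\mapsto\kk[Y^Q]$ on permutation modules with a chosen basis. It respects composition because every nontrivial $Q$-orbit has cardinality divisible by $\ell$. It takes $C^\bullet$ to the augmented cochain complex of $\Delta_n^Q$. Hence
\[
\widetilde H^i(\Delta_n^Q;\kk)=0\qquad\text{for }i\le j .
\]
By Lemma \ref{lem:fixed}, $\Delta_n^Q$ is the $(n-d)$-skeleton of a polytope of dimension $r-d>n-d$. It is empty if $n<d$, and otherwise it has nonzero reduced cohomology in degree $n-d$. So $n\ge d+j+1$, which proves part (b). \qed

\begin{remark}\label{rem:infty}
Let $|W|$ be invertible and $r\ge3$. The functor from $\cC_S(G)$ to the $\infty$-categorical limit over $\cF_2$ is not fully faithful. Indeed, the unit of its adjunction at $\delta$ has target $\lim_{\cF_2}\Sigma_S(\Ind_I\kk)$. The second perverse cohomology of this object is $\Sigma_S(H^2(\Delta_2;\kk))\ne0$.
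\end{remark}

\section{The Coxeter relations}\label{sec:cox}

In this section $|W|$ is invertible in $\kk$, so $d=0$.

\subsection{Rank two.}
Let $J=\{s,t\}$ and $m=m_{st}$. By a \emph{datum} we mean an object $A_\emptyset\in\cC_\emptyset(X)$ together with an $s$-central structure $A_s$ and a $t$-central structure $A_t$. The involutions $\sigma_s$ and $\sigma_t$ of $\chi^JA_\emptyset$ are natural in the datum. By \eqref{eq:norm}, their invariants are $\chi_s^JA_s$ and $\chi_t^JA_t$. Call the datum \emph{Coxeter} if they define an action of $W_J$.

An object $F\in\cC_J(X)$ gives a Coxeter datum $\Phi^JF=(\hc_I^JF)_I$. Indeed, the involutions then come from the Springer action on $\chi^J\hc^JF=\Sigma_J\star F$. The unit of the adjunction identifies $F$ with the invariants of this action.

Conversely, for a Coxeter datum $A$, put $F=(\chi^JA_\emptyset)^{W_J}$. The inclusions of $F$ in $\chi_I^JA_I$ give, by adjunction, a morphism of data $\theta\colon\Phi^JF\to A$.

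\begin{proposition}\label{prop:ranktwo}
For every Coxeter datum, $\theta$ is an isomorphism.
\end{proposition}

We first prove a weaker statement.

\begin{lemma}\label{lem:section}
For every Coxeter datum, $\theta_\emptyset\colon\hc^JF\to A_\emptyset$ has a section.
\end{lemma}

\begin{proof}
Lift $A$ to $\cL_\Gamma$, where $\Gamma$ is the graph $\{s\}\supset\emptyset\subset\{t\}$, and use the notation of \S\ref{ss:graded}. The group $W_J$ acts on $M=M_\emptyset(W_J)=\hc^J\chi^JA_\emptyset$. The map $\theta_\emptyset$ is the restriction of the counit $\epsilon\colon M\to A_\emptyset$ to the invariants. It is therefore enough to find $x\colon A_\emptyset\to M$ such that
\begin{equation}\label{eq:goal}
\epsilon wx=\id\qquad\text{for all }w\in W_J,
\end{equation}
since $|W_J|^{-1}\sum_wwx$ is then a section. Let $\Omega_j\subset W_J$ be the set of elements of length at most $j$.

\emph{Step 1. If $z\colon A_\emptyset\to M$ has zero image in $M_\emptyset(\Omega_j)$, then $\epsilon wz=0$ for all $w\in\Omega_j$.}

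This is clear for $j=0$. For $j\ge1$, the set $\Omega'=\Omega_{j-1}W_s$ is a lower set with $\Omega_{j-1}\subset\Omega'\subset\Omega_j$. The variety $Z_\emptyset(\Omega')$ is the full preimage of $Z_s(\Omega')$. So the map $M\to M_\emptyset(\Omega')$ is the value at $\chi^sA_\emptyset$ of a natural transformation of functors on $\cC_s(X)$. In particular it commutes with $\sigma_s$. Hence $sz$ has zero image in $M_\emptyset(\Omega_{j-1})$. The same holds for $tz$, and the claim follows by induction.

\emph{Step 2. There are $x,y\colon A_\emptyset\to M$ with $sx=x$, $ty=y$ and $\epsilon x=\id$, which have the same image in $M_\emptyset(\Omega_{m-1})$.}

Put $\Omega=\Omega_{m-1}$, the complement of the longest element. For $w\in\Omega\setminus\{1\}$, the set $D(w)$ contains exactly one of $s$ and $t$. By Proposition \ref{prop:graded}, one of $E_s^w$, $E_t^w$ is zero and the other maps isomorphically to $E_\emptyset^w$. So $\lim_\Gamma E^w=0$, and the natural map
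\[
M_s(\Omega)\times_{M_\emptyset(\Omega)}M_t(\Omega)\longrightarrow A_\emptyset
\]
is an isomorphism. We have $Z_s(\Omega)=P_J/P_s$. So $M_s(\Omega)=\hc^J\chi_s^JA_s$ is the object of $s$-invariants in $M$, and likewise for $t$. The two components of the inverse isomorphism give $x$ and $y$.

\emph{Step 3.} We prove \eqref{eq:goal} by induction on the length of $w$. The case $w=1$ holds by Step 2. If $ws<w$, then $wx=(ws)x$, and we are done. Otherwise $wt<w$ and $w\in\Omega_{m-1}$. Applying Step 1 to $z=x-y$, we get
\[
\epsilon wx=\epsilon wy=\epsilon(wt)y=\epsilon(wt)x=\id.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ranktwo}]
The functor $\hc^s$ is faithful by Lemma \ref{lem:springer}(c), and it takes $\theta_s$ to the epimorphism $\theta_\emptyset$. So $\theta_s$ is an epimorphism, and therefore splits. The same holds for $\theta_t$. The kernels of the three components are direct summands, and they form a datum $A'$ with a morphism $A'\to\Phi^JF$.

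The object $\chi^JA'_\emptyset$ is the kernel of $\chi^J\theta_\emptyset$, compatibly with the involutions. Hence $A'$ is a Coxeter datum. By the definition of $\theta$, the map $\chi^J\theta_\emptyset$ is an isomorphism on $W_J$-invariants. So $(\chi^JA'_\emptyset)^{W_J}=0$. Lemma \ref{lem:section}, applied to $A'$, gives $A'_\emptyset=0$. By faithfulness, $A'_s$ and $A'_t$ vanish too.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cox}.}
By Theorem \ref{thm:center}, $\cZ_{\Cox}(X)$ is a full subcategory of $\cZ_1(X)$. It contains the image of $\Phi_1$, and $\Phi_1$ is fully faithful by Theorem \ref{thm:glue}(a).

By Proposition \ref{prop:ranktwo}, applied to each pair $\{s,t\}$, every object of $\cZ_{\Cox}(X)$ extends to an object of $\cZ_2(X)$. By Theorem \ref{thm:glue}(a), that object comes from some $F\in\cC_S(X)$. Finally, the involutions $\sigma_s$ on $\chi\hc F=\Sigma_S\star F$ generate the Springer action, whose invariants are $F$. This gives the formula for the inverse. \qed

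\subsection{Character sheaves and twisted centers.}
Let $\mathfrak o$ be a $W$-orbit of monodromy parameters, and let $\cH^{(1)}_{\mathfrak o}\subset\cH^{(1)}$ be the corresponding monodromic subcategory. The derived category of character sheaves with parameter $\mathfrak o$ consists of those $F$ for which $\hc F\in\cH^{(1)}_{\mathfrak o}$ \cite[\S5.3]{BITV}. Theorem \ref{thm:cox} therefore has the following consequence.

\begin{corollary}
The derived category of character sheaves with parameter $\mathfrak o$ is equivalent to the category of objects of $\cH^{(1)}_{\mathfrak o}$ equipped with $s$-central structures, $s\in S$, that satisfy the Coxeter relations.
\end{corollary}

Other choices of $X$ give twisted versions. If $X$ is a connected component of a group with identity component $G$, then $\cC_S(X)$ is the $G$-equivariant derived category of that component. In setting (IV), let $G$ be defined over $\mathbb F_q$, and let $X=G$ with the right action twisted by Frobenius. By Lang's theorem, $\cC_S(X)$ is then the bounded derived category of finite-dimensional representations of $G(\mathbb F_q)$. Theorem \ref{thm:cox} gives a Coxeter presentation of each of these categories.

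\end{document}
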